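\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\gc}{\mathfrak c}
\newcommand{\str}[1]{{}^{#1}2}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\hdim}{\dim_{\rm H}}
\newcommand{\tHD}{{\rm tHD}}
\newcommand{\val}{{\rm val}}
\newcommand{\prob}{{\rm Prob}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\proofendof}[1]{\hspace*{\fill}$\square_{\rm #1}$\par\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[On H\"older images of sets of full dimension]
{On H\"older images of sets of full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


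\begin{abstract}
We prove in ZFC that for every $d$ there is a subset of $\mathbb R^d$ of
Hausdorff dimension $d$ that no Lipschitz function, and indeed no H\"older
function, maps onto a segment.

This answers a question of Keleti, M\'ath\'e and Zindulka, who obtained such
sets under ${\rm cov}(\mathcal M)=\gc$. For uniformly continuous functions the
corresponding statement is known to be independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A natural way of showing that a set is large is to map it onto a segment by a
regular function. It is an old theme of both geometric measure theory and the
set theory of the real line to ask for a converse: does every large set admit
such a map? The answer depends on the meaning of ``large'' and of ``regular'',
and sometimes on the model of set theory.

\smallskip

For definable sets, Hausdorff dimension provides a satisfactory criterion.
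T.~Keleti, A.~M\'ath\'e and O.~Zindulka \cite{KMZ} proved that every analytic
subset of a complete separable metric space whose Hausdorff dimension exceeds
$k$ can be mapped onto $[0,1]^k$ by a Lipschitz function.

\smallskip

For arbitrary sets and continuous functions one meets independence.
A.~Miller \cite{Miller} showed that consistently every set of reals of size
$\gc=2^{\aleph_0}$ has $[0,1]$ as a continuous image. In a model of
P.~Corazza \cite{Corazza}, every subset of a Euclidean space of positive
Hausdorff dimension can be mapped onto $[0,1]$ by a uniformly continuous
function. In the other direction, it is shown in \cite{KMZ} that if the line is
not a union of fewer than $\gc$ meagre sets, i.e.\ if
${\rm cov}(\mathcal M)=\gc$, then $\mathbb R^d$ has a subset of dimension $d$
with no such map. There is also a trivial example whenever some non-null set has
size less than $\gc$.

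\smallskip

This leaves the case of arbitrary sets and Lipschitz functions. In the last
section of \cite{KMZ} it is asked whether the following successively weaker
statements are theorems of ZFC or are independent of it.

\smallskip

{\bf (i)} For every $d$, some $A\subseteq\mathbb R^d$ of Hausdorff dimension $d$
cannot be mapped onto a segment by a Lipschitz function.

\smallskip

{\bf (ii)} There are separable metric spaces of arbitrarily large finite
Hausdorff dimension that cannot be mapped onto a segment by a Lipschitz
function.

\smallskip

{\bf (iii)} The conjecture of M.~Urba\'nski \cite{Urbanski}, that
$\tHD(A)\ge\lfloor\hdim A\rfloor-1$ for every metric space $A$ of finite
Hausdorff dimension, is false.

\smallskip

Here $\tHD(A)$, the transfinite Hausdorff dimension, is the supremum of the
small inductive dimensions of the Lipschitz images of subsets of $A$. It is $0$
iff $A$ has no Lipschitz map onto a segment \cite[Section~4]{KMZ}. We prove (i),
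and hence all three statements, in the following stronger form.

\begin{maintheorem}
{\rm (ZFC)} For every $d\ge1$ there is a set $A\subseteq[0,1]^d$ of Hausdorff
dimension $d$ such that $f[A]$ has empty interior for every H\"older function
$f\colon A\to\mathbb R$, of any positive exponent.
\end{maintheorem}

Corazza's model shows that ``H\"older'' cannot be replaced by ``uniformly
continuous''. We do not know whether $A$ can always be taken of positive outer
measure.

\smallskip

The proof distinguishes two cases, according to the number $\kappa$ of sets of
upper box dimension less than $1$ that are needed to cover the Cantor space. If
$\kappa=\gc$, we adapt the transfinite recursion of \cite[Section~3]{KMZ}. The
work lies in the case $\kappa<\gc$. There we show that $\kappa$ slaloms suffice
to locate strings of length $2^n$ within lists of size $2^{\eta n}$, for
infinitely many $n$ specified by the slalom (Lemma~\ref{capture}). Strings of
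this length can describe the covers that define Hausdorff dimension, so we can
anticipate all covers with fewer than $\gc$ objects.

Covering numbers for slaloms were studied by Goldstern and Shelah \cite{GS}. Our
tool for comparing them is a list-recoverable code; list decoding has been
applied to related questions on infinitely often equal functions by Monin
\cite{Monin} and by Monin and Nies \cite{MN}. The last step of the proof follows
the idea by which Darji and Keleti \cite{DK} showed that fewer than $\gc$
translates of a compact set of packing dimension less than $1$ do not cover the
line.

\smallskip

{\bf Notation:}
We write $\str{J}$ for the set of functions from $J$ to $\{0,1\}$, so that
$\str{n}$ is a set of strings, whereas $2^n$ is a number. Logarithms are to the
base $2$. The Cantor space $\cantor$ carries the coin-tossing measure $\mu$ and
the metric in which the cylinder $[s]$, $s\in\str{n}$, has diameter $2^{-n}$.
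Its Hausdorff dimension is $1$. A function $f\colon\cantor\to\mathbb R$ is
H\"older iff there are $L>0$ and $0<\gamma\le1$ such that
\begin{equation}\label{holder}
{\rm diam}\,f\bigl[[s]\bigr]\le L\,2^{-\gamma n}
\quad\mbox{for all $n$ and all $s\in\str{n}$.}
\end{equation}
For $Y\subseteq\cantor$ let $Y\rest n=\{x\rest n: x\in Y\}$, and for
$\xi\in\cantor$ let $\val(\xi)=\sum_i\xi(i)2^{-i-1}$. If $S$ is a set of at most
$2^m$ strings of equal length, then the {\em position} of $s\in S$ is its rank in
the lexicographic order of $S$, written as an element of $\str{m}$. For
background we refer to \cite{BJ} and \cite{Mattila}.

\section{Narrow sets}\label{S2}

We introduce the cardinal that separates the two cases and record three
elementary facts.

\begin{definition}\label{narrow}
{\rm (a)} Let $r\ge2$ be an integer. A set $Y\subseteq\cantor$ is $r$-narrow iff
$|Y\rest n|\le2^{(1-1/r)n}$ for all $n\ge r$. It is narrow iff it is $r$-narrow
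for some $r$, that is, iff its upper box dimension is less than $1$.

{\rm (b)} $\kappa$ is the least number of narrow sets whose union is $\cantor$.
\end{definition}

Singletons are narrow and narrow sets are null, so $\aleph_1\le\kappa\le\gc$.

\begin{fact}\label{facts}
{\rm (1)} If $X\subseteq\cantor$ and $\hdim X<1$, then there are a rational
$\varepsilon\in(0,1/4)$ and sets $D_n\subseteq\str{n}$ with
$|D_n|\le2^{(1-4\varepsilon)n}$ such that every $x\in X$ satisfies
$x\rest n\in D_n$ for infinitely many $n$.

{\rm (2)} If $f\colon\cantor\to\mathbb R$ is H\"older, then $f^{-1}\{y\}$ is
narrow for almost every $y\in\mathbb R$.

{\rm (3)} A compact set $P\subseteq\cantor$ of positive measure is not covered by
fewer than $\kappa$ narrow sets.
\end{fact}

\pf
(1) Take $\varepsilon$ with $\hdim X<1-4\varepsilon$. For each $i\ge1$ cover $X$
by cylinders $[s]$ with $\sum2^{-(1-4\varepsilon)|s|}\le2^{-i}$. Let $D_n$
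consist of the strings of length $n$ that occur in one of these covers.

\smallskip

(2) Let $N_n(y)=|f^{-1}\{y\}\rest n|$. By \eqref{holder} we have
$\int N_n(y)\,dy\le L2^{(1-\gamma)n}$. By Markov's inequality and the
Borel--Cantelli lemma, almost every $y$ satisfies $N_n(y)\le2^{(1-\gamma/2)n}$
for all large $n$.

\smallskip

(3) Let $G(x)=\mu\{x'\in P: x'\le_{\rm lex}x\}/\mu(P)$. This is the distribution
function of an atomless probability measure on the compact set $P$, so
$G[P]=[0,1]$. The $G$-image of a cylinder of length $n$ has diameter at most
$2^{-n}/\mu(P)$. Hence for $Y\subseteq\cantor$ the set $Y'=\val^{-1}[G[Y]]$
satisfies
$$|Y'\rest n|\le(2+1/\mu(P))\cdot|Y\rest n|.$$
Thus $Y'$ is narrow if $Y$ is. If a family of sets $Y$ covers $P$, then the
corresponding sets $Y'$ cover $\cantor$.
\proofendof{\ref{facts}}

\section{Omitting values; $\kappa=\gc$}\label{S3}

Since all H\"older exponents are treated at once, a single subset of the Cantor
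space will serve for every $d$.

\begin{theorem}\label{cantor}
There is $X\subseteq\cantor$ such that
\begin{itemize}
\item[(a)] $\hdim X=1$, and
\item[(b)] $f[X]$ has empty interior for every H\"older function
$f\colon\cantor\to\mathbb R$.
\end{itemize}
\end{theorem}

Let us first derive the Main Theorem. Define $\pi\colon\cantor\to[0,1]^d$ by
$\pi(x)_j=\sum_i x(di+j)2^{-i-1}$ for $j<d$, and let $A=\pi[X]$. The map $\pi$
sends the cylinders of length $dn$ onto the closed dyadic cubes of side $2^{-n}$,
so it is H\"older. The preimage of a set of diameter at most $2^{-n}$ is covered
by $3^d$ cylinders of length $dn$. Therefore $\hdim A\ge d\cdot\hdim X=d$. A
function $f\colon A\to\mathbb R$ that is H\"older with constant $L$ and exponent
$\gamma\le1$ has the H\"older extension
$\bar f(v)=\inf_{a\in A}(f(a)+L|v-a|^\gamma)$ to $[0,1]^d$. Now
$f[A]=(\bar f\circ\pi)[X]$ has empty interior by (b).

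\smallskip

The rest of the paper proves Theorem~\ref{cantor}. The first case is the
recursion from \cite{KMZ}, with narrow sets in place of closed null sets.

\begin{lemma}\label{large}
If $\kappa=\gc$, then Theorem~\ref{cantor} holds.
\end{lemma}

\pf
Let $\langle(f_\alpha,I_\alpha):\alpha<\gc\rangle$ list all pairs consisting of a
H\"older function on $\cantor$ and a nonempty open interval. Let
$\langle P_\alpha:\alpha<\gc\rangle$ list the compact sets of positive measure.
At stage $\alpha$, use Fact~\ref{facts}(2) to choose
$$y_\alpha\in I_\alpha\setminus\{f_\alpha(x_\beta):\beta<\alpha\}$$
such that $f_\alpha^{-1}\{y_\alpha\}$ is narrow. This is possible because a conull
subset of $I_\alpha$ has size $\gc$. Then use Fact~\ref{facts}(3) to choose
$$x_\alpha\in P_\alpha\setminus\bigcup_{\beta\le\alpha}f_\beta^{-1}\{y_\beta\}.$$
The set $X=\{x_\alpha:\alpha<\gc\}$ has outer measure $1$, and
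$y_\alpha\in I_\alpha\setminus f_\alpha[X]$ for all $\alpha$.
\proofendof{\ref{large}}

\section{Omitting values; $\kappa<\gc$}\label{S4}

In this case $X$ will be built from $\kappa$ closed sets, each of which
prescribes the digits of its elements on infinitely many long blocks. Three
lemmata prepare the choice of these digits, and two more verify (a) and (b).

\smallskip

By a {\em model} we mean an elementary submodel $M$ of $H(\chi)$, for a fixed
large regular $\chi$, with $|M|=\kappa$ and $\kappa\subseteq M$. We fix a model
$M$. By elementarity there is a family $\mathcal Y\in M$ of $\kappa$ narrow sets
covering $\cantor$, and $\mathcal Y\subseteq M$. We shall use freely that a
sequence of finite sets of strings that belongs to a model still belongs to it
after finitely many of its terms are changed.

Define a rapidly growing system of scales by $q_0=2$ and
\begin{equation}\label{scales}
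u_k=2^{q_k},\qquad t_k=2^{2^{u_k}},\qquad \ell_k=2^{t_k},\qquad q_{k+1}=9\ell_k.
\end{equation}
For $E\subseteq\omega$ let $\Lambda(E)$ be the set of powers of $2$ in
$\bigcup_{k\in E}[u_k,4\ell_k]$.

\begin{lemma}\label{compress}
There is an infinite $E\subseteq\omega$ in $M$ with the following property. For
every $\eta>0$ and every sequence of strings $y_m\in\str{m}$, $m\in\Lambda(E)$,
there is $\langle S_m:m\in\Lambda(E)\rangle\in M$ such that
$y_m\in S_m\subseteq\str{m}$ and $|S_m|\le2^{\eta m}$ for all $m\in\Lambda(E)$.
\end{lemma}

\pf
In $M$, partition $\omega$ into infinite sets $A_r$, $r\ge2$, and let
$Q_r=\bigcup_{k\in A_r}[q_k,q_{k+1})$. For some $r$,
\begin{equation}\label{uniform}
\mbox{every $x\in\cantor$ agrees on $Q_r$ with an element of an $r$-narrow
$Y\in\mathcal Y$.}
\end{equation}
Otherwise take a counterexample $x_r$ for every $r$. A point that agrees with
$x_r$ on $Q_r$ for all $r$ then lies in no member of $\mathcal Y$. We fix $r$ as
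in \eqref{uniform}, and set $E=A_r$ and $\delta=1-\frac1{2r}$.

\smallskip

Call a sequence $\langle m_j:j\in\omega\rangle\in M$ of natural numbers
{\em sparse} iff for all large $j$ we have $m_{j+1}\ge5r\,m_j$ and
$m_j\in[q_k^2,4\ell_k]$ for some $k\in E$. We claim:

\begin{quote}
If $\langle m_j\rangle$ is sparse and $y_j\in\str{m_j}$, then there is
$\langle T_j\rangle\in M$ with $y_j\in T_j$ and
$|T_j|\le2^{\lfloor\delta m_j\rfloor}$ for all $j$.
\end{quote}

For large $k\in E$, write the strings $y_j$ with $m_j\in[q_k^2,4\ell_k]$ one after
the other, in order of length, starting at the coordinate $q_k$. Their total
length is at most $8\ell_k$, so they fit into $[q_k,q_{k+1})$. Fill the remaining
coordinates with zeros, and apply \eqref{uniform} to the resulting point to get
$Y$. For large $j$, the interval occupied by $y_j$ lies below
$$q_k+\Bigl(1+\frac1{5r-1}\Bigr)m_j\le\Bigl(1+\frac1{3r}\Bigr)m_j.$$
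Let $T_j$ be the set of strings that elements of $Y$ have on this interval. Then
$y_j\in T_j$, and for large $j$
$$\log|T_j|\le\Bigl(1-\frac1r\Bigr)\Bigl(1+\frac1{3r}\Bigr)m_j
\le\Bigl(1-\frac2{3r}\Bigr)m_j\le\lfloor\delta m_j\rfloor.$$
For the finitely many other $j$ let $T_j=\{y_j\}$. This proves the claim.

\smallskip

Now split $\Lambda(E)$, in $M$, into finitely many sequences $\langle m_j\rangle$
with $m_{j+1}\ge8r\,m_j$. It suffices to treat one of them. Since
$u_k/q_k^2\to\infty$, it stays sparse when the map
$m\mapsto\lfloor\delta m\rfloor$ is applied to its terms any fixed number of
times. So we may apply the claim to the strings $y_{m_j}$, then to their
positions in the sets $T_j$, and so on. After $s$ steps, decoding the positions
gives a sequence in $M$ of sets of size at most $2^{\delta^sm_j}$ that contain
the strings $y_{m_j}$. Take $s$ with $\delta^s\le\eta$.
\proofendof{\ref{compress}}

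We fix $E$ as in the lemma. Next we need two finite objects, both obtained by a
random choice. Part (b) is the usual existence argument for list-recoverable
codes; see \cite{Vadhan} for this circle of ideas.

\begin{lemma}\label{random}
Let $m,\ell,C$ be positive integers.

{\rm (a)} Let $\mathcal S$ be a family of at most $2^{Cm}$ subsets of $\str{4m}$,
each of size at most $2^m$. Then there is $g\colon\str{m}\to\str{4m}$ such that
$|g^{-1}[S]|<C$ for all $S\in\mathcal S$.

{\rm (b)} There is $h_{\ell,m}\colon\str{\ell}\times\str{m}\to\str{4m}$ such that
for every $S\subseteq\str{4m}$ of size at most $2^m$ the set
$$\mathcal L_{\ell,m}(S)=\Bigl\{v\in\str{\ell}:
|\{w\in\str{m}:h_{\ell,m}(v,w)\in S\}|\ge\ell+3\Bigr\}$$
has fewer than $2^m$ elements.
\end{lemma}

\pf
If the values of $g\colon\str{m}\to\str{4m}$ are chosen uniformly and
independently and $|S|\le2^m$, then
\begin{equation}\label{tail}
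\prob\bigl(|g^{-1}[S]|\ge r\bigr)\le\binom{2^m}{r}2^{-3mr}\le2^{-2mr}.
\end{equation}
For (a) take $r=C$. The probability of a failure is at most $2^{Cm-2mC}<1$.

For (b) choose the functions $h_{\ell,m}(v,\cdot)$, $v\in\str{\ell}$,
independently in this way. It is enough to consider sets $S$ of size exactly
$2^m$. There are at most $(2^{4m})^{2^m}$ of these, and at most $(2^\ell)^{2^m}$
sets of $2^m$ strings $v$. By \eqref{tail} with $r=\ell+3$, the probability of a
failure is at most
$$\bigl(2^{4m}\cdot2^{\ell}\cdot2^{-2m(\ell+3)}\bigr)^{2^m}<1.$$
\proofendof{\ref{random}}

We fix the double sequence of functions $h_{\ell,m}$ in $M$. It will be used in
the following form. If $h_{\ell,m}(v,w)\in S$ and $|S|\le2^m$, then either $v$
belongs to a list of size less than $2^m$ computed from $S$, or $w$ belongs to a
list of size at most $\ell+2$ computed from $S$ and $v$. Thus a sequence of
strings $v$ that escapes all short lists of $M$ helps to locate every other
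sequence. Two applications of this remark give the central lemma.

\begin{lemma}\label{capture}
Let $E'\in M$ be an infinite subset of $E$. There is a model $M'\supseteq M$ with
the following property. For every $\eta>0$ and every sequence of strings
$z_n\in\str{2^n}$, $n\in\omega$, there is
$\langle(n_k,Z_k):k\in b\rangle\in M'$ such that $b\subseteq E'$ is infinite and,
for all $k\in b$,
\begin{enumerate}
\item $\log t_k\le n_k\le t_k$,
\item $z_{n_k}\in Z_k\subseteq\str{2^{n_k}}$, and
\item $|Z_k|\le2^{\eta n_k}$.
\end{enumerate}
\end{lemma}

\pf
It suffices to find $M'$ that works for $\eta=3$. Indeed, the position of
$z_{n_k}$ in a set of size at most $2^{3n_k}$ can be written as a string whose
length is a power of $2$ in $[3n_k,6n_k)$. By (1) this length lies in
$[u_k,4\ell_k]$. So Lemma~\ref{compress}, applied with $\eta/6$, gives (3).

\smallskip

Suppose first that for every sequence of strings $z^*_k\in\str{\ell_k}$,
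$k\in E'$, there is $\langle R_k:k\in E'\rangle\in M$ with $z^*_k\in R_k$ and
$|R_k|\le2^{3t_k}$ for all $k\in E'$. Then we take $M'=M$, $b=E'$ and $n_k=t_k$.

Otherwise we fix a counterexample $z^*=\langle z^*_k:k\in E'\rangle$. As finite
changes are harmless,
\begin{equation}\label{escape}
\begin{gathered}
\mbox{if $\langle R_k:k\in E'\rangle\in M$ and $|R_k|\le2^{3t_k}$ for all $k$,}\\
\mbox{then $z^*_k\notin R_k$ for infinitely many $k\in E'$.}
\end{gathered}
\end{equation}
Let $M'$ be a model with $M\cup\{z^*\}\subseteq M'$, and let
$\langle z_n:n\in\omega\rangle$ be given. In the sequel $k$ ranges over $E'$.

\smallskip

{\em First application.} For $\log t_k\le j<t_k$ consider the string
$h_{\ell_k,2^j}(z^*_k,z_j)$. The lengths $4\cdot2^j$ of these strings are distinct
elements of $\Lambda(E)$. Lemma~\ref{compress} with $\eta=1/4$ yields a system
$\langle S_{k,j}\rangle\in M$ such that
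$$h_{\ell_k,2^j}(z^*_k,z_j)\in S_{k,j}\quad\mbox{and}\quad|S_{k,j}|\le2^{2^j}.$$
Let $L_{k,j}=\mathcal L_{\ell_k,2^j}(S_{k,j})$ for these $j$, and let
$L_{k,t_k}=\str{\ell_k}$. The system $\langle L_{k,j}\rangle$ is in $M$, and
$|L_{k,j}|\le2^{2^j}$ for $\log t_k\le j\le t_k$.

Let $j_k$ be the least $j$ in this range with $z^*_k\in L_{k,j}$, and let
$v_k\in\str{2^{j_k}}$ be the position of $z^*_k$ in $L_{k,j_k}$. If
$j_k>\log t_k$, we put $n_k=j_k-1$ and
$$W_k=\{w\in\str{2^{n_k}}:h_{\ell_k,2^{n_k}}(z^*_k,w)\in S_{k,n_k}\}.$$
Then $z_{n_k}\in W_k$. Since $z^*_k\notin L_{k,n_k}$, we have
$|W_k|\le\ell_k+2\le2^{2t_k}$. Let $w_k\in\str{2t_k}$ be the position of $z_{n_k}$
in $W_k$. If $j_k=\log t_k$, let $w_k\in\str{2t_k}$ be arbitrary.

The sequences of the $j_k$, $v_k$, $n_k$ and $W_k$ are defined from $z^*$ and
$\langle S_{k,j}\rangle$, so they are in $M'$. The sequence of the $w_k$ need not
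be.

\smallskip

{\em Second application.} The string $h_{2^{j_k},2t_k}(v_k,w_k)$ has length
$8t_k\in\Lambda(E)$. By Lemma~\ref{compress} there is $\langle S'_k\rangle\in M$
such that
$$h_{2^{j_k},2t_k}(v_k,w_k)\in S'_k\subseteq\str{8t_k}
\quad\mbox{and}\quad|S'_k|\le2^{2t_k}.$$
We set
$$R_k=L_{k,\log t_k}\cup\bigcup_{\log t_k<j\le t_k}
\bigl\{s\in L_{k,j}:\mbox{the position of $s$ in $L_{k,j}$ is in }
\mathcal L_{2^j,2t_k}(S'_k)\bigr\}.$$
Because the union runs over all $j$, this definition does not mention $z^*$.
Hence $\langle R_k\rangle\in M$. Moreover
$$|R_k|\le2^{t_k}+t_k2^{2t_k}\le2^{3t_k}.$$
By \eqref{escape} the set $b=\{k\in E':z^*_k\notin R_k\}$ is infinite, and it
belongs to $M'$.

Let $k\in b$. Then $j_k>\log t_k$ and $v_k\notin\mathcal L_{2^{j_k},2t_k}(S'_k)$.
So the set
$$\{w\in\str{2t_k}:h_{2^{j_k},2t_k}(v_k,w)\in S'_k\},$$
which contains $w_k$, has at most $2^{j_k}+2\le2^{3n_k}$ elements. Let $Z_k$
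consist of the elements of $W_k$ whose positions lie in this set. Then
$\langle(n_k,Z_k):k\in b\rangle$ is in $M'$ and satisfies (1)--(3) with $\eta=3$.
\proofendof{\ref{capture}}

We can now define $X$. In $M$, partition $E$ into infinite sets $E_C$, where $C$
ranges over the integers $\ge2$. Let $M_C$ be the model given by
Lemma~\ref{capture} for $E'=E_C$. Write
$$J(C,n)=[\lfloor n/C\rfloor,n).$$
A {\em $C$-pattern} is a sequence $p=\langle(n_k,\tau_k):k\in b\rangle$ such that
$b\subseteq E_C$ is infinite, $\log t_k\le n_k\le t_k$, and
$\tau_k\in\str{J(C,n_k)}$. It determines the closed set
$$K_p=\{x\in\cantor:x\rest J(C,n_k)=\tau_k\mbox{ for all }k\in b\}.$$
We set
\begin{equation}\label{defX}
X=\bigcap_{C\ge2}\ \bigcup\{K_p:p\in M_C\mbox{ is a $C$-pattern}\}.
\end{equation}

In the next proof one finite object is chosen so as to work against all relevant
entries of a slalom at once. This device is familiar from applications of the
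Laver property, as in \cite[Section~4]{FMSV}.

\begin{lemma}\label{dimension}
$\hdim X=1$.
\end{lemma}

\pf
Assume the contrary, and take $\varepsilon$ and $\langle D_n\rangle$ from
Fact~\ref{facts}(1). Let
$$G_a=\{x\in\cantor:x\rest n\in D_n\mbox{ for some }n>a\}.$$
Then $\mu(G_a)\le\sum_{n>a}2^{-4\varepsilon n}\le2^{-3\varepsilon a}$ for large
$a$.

Fix $C$ for the moment. For $n\in\omega$ and $a=\lfloor n/C\rfloor$ let
$$B_n=\bigl\{\tau\in\str{J(C,n)}:
\mu\bigl(G_a\bigm|x\rest J(C,n)=\tau\bigr)>2^{-\varepsilon a}\bigr\}.$$
Call a subset of $\str{J(C,n)}$ {\em light} iff its relative size is at most
$2^{-2\varepsilon a}$. By Markov's inequality $B_n$ is light for large $n$.

We code subsets of $\str{J(C,n)}$ by their characteristic functions, padded with
zeros to the length $2^n$. Apply Lemma~\ref{capture} to the codes of the sets
$B_n$, with $\eta=\varepsilon/C$, and let
$\langle(n_k,Z_k):k\in b_C\rangle\in M_C$ be the result. Put
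$a_k=\lfloor n_k/C\rfloor$ and $J_k=J(C,n_k)$. The union of the light sets coded
in $Z_k$ has relative size at most $2^{\varepsilon n_k/C-2\varepsilon a_k}$. For
large $k$ this is less than $1$, and we let $\tau_k$ be the first element of
$\str{J_k}$ outside this union. After deleting finitely many elements of $b_C$ we
have a $C$-pattern $p_C=\langle(n_k,\tau_k):k\in b_C\rangle\in M_C$ such that
\begin{equation}\label{good}
\tau_k\notin B_{n_k}\quad\mbox{and}\quad\varepsilon a_k\ge q_k+k+2
\quad\mbox{for all }k\in b_C.
\end{equation}
The inequality holds for large $k$ because $n_k\ge\log t_k=2^{2^{q_k}}$. It
implies that $J_k\subseteq[q_k,q_{k+1})$.

\smallskip

We do this for every $C$. The sets $b_C$ are pairwise disjoint; let $b$ be their
union. Let $\nu$ be the product measure on $\cantor$ under which
$x\rest J_k=\tau_k$ for all $k\in b$, while the other digits are fair coins. It is
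concentrated on $\bigcap_CK_{p_C}$, which is a subset of $X$.

For successive elements $k<k'$ of $b$ let
$$H_k=\{x\in\cantor:x\rest n\in D_n\mbox{ for some }n\in(a_k,a_{k'}]\}.$$
This subset of $G_{a_k}$ depends only on the digits below $a_{k'}$. Among these,
$\nu$ fixes the digits in $J_k$ and at most $q_k$ others. So by \eqref{good}
$$\nu(H_k)\le2^{q_k}\,\mu\bigl(G_{a_k}\bigm|x\rest J_k=\tau_k\bigr)
\le2^{q_k-\varepsilon a_k}\le2^{-k-2}.$$
These bounds sum to less than $1$. Hence some $x\in X$ lies in no $H_k$, and so
$x\rest n\in D_n$ holds for only finitely many $n$. This contradicts the choice of
$\langle D_n\rangle$.
\proofendof{\ref{dimension}}

The hypothesis of this section has not been used so far. It enters in the last
lines of the following proof.

\begin{lemma}\label{omit}
If $\kappa<\gc$ and $f\colon\cantor\to\mathbb R$ is H\"older, then $f[X]$ has empty
interior.
\end{lemma}

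\pf
Since we may compose $f$ with an affine map, it suffices to show that
$[0,1]\not\subseteq f[X]$. Take $L$ and $\gamma$ as in \eqref{holder} and an
integer $C\ge64/\gamma$. For large $n$ let $m=m(n)$ be the power of $2$ in the
interval $(\gamma n/32,\gamma n/16]$. Then
\begin{equation}\label{mn}
16m\le\gamma n\quad\mbox{and}\quad n<Cm/2.
\end{equation}
For $\tau\in\str{J(C,n)}$ let
$$S(n,\tau)=\bigl\{\xi\rest[4m,8m):\xi\in\cantor\mbox{ and }
\val(\xi)=f(x)\mbox{ for some }x\supseteq\tau\bigr\},$$
regarded as a subset of $\str{4m}$.

The set of all $x\supseteq\tau$ is a union of $2^{\lfloor n/C\rfloor}\le2^{m/2}$
cylinders of length $n$. For large $m$ the image of each of them has diameter at
most $L2^{-16m}<2^{-8m}$, and therefore meets at most two closed dyadic intervals
of length $2^{-8m}$. Hence $|S(n,\tau)|\le2\cdot2^{m/2}\le2^m$. By \eqref{mn}, at
most $2^{Cm}$ pairs $(n,\tau)$ have $m(n)=m$. So for every large power $m$ of $2$,
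Lemma~\ref{random}(a) gives $g_m\colon\str{m}\to\str{4m}$ such that
\begin{equation}\label{evasive}
|g_m^{-1}[S(n,\tau)]|<C\quad\mbox{whenever $m(n)=m$ and $\tau\in\str{J(C,n)}$.}
\end{equation}
For the remaining $m\in\{1,2,4,\dots\}$ let $g_m$ be arbitrary.

\smallskip

The intervals $[4m,8m)$, $m\in\{1,2,4,\dots\}$, partition $[4,\infty)$. For
$w\in\cantor$ let $\xi_w\in\cantor$ begin with four zeros and carry the string
$g_m(w\rest m)$ on $[4m,8m)$. For a $C$-pattern
$p=\langle(n_k,\tau_k):k\in b\rangle$ let
$$F_p=\{w\in\cantor:\val(\xi_w)\in f[K_p]\}.$$
If $k\in b$ is large and $m=m(n_k)$, then
$F_p\rest m\subseteq g_m^{-1}[S(n_k,\tau_k)]$. By \eqref{evasive} we get
$|F_p\rest m|<C$ for arbitrarily large $m$. Thus $F_p$ has fewer than $C$
elements.

There are at most $\kappa<\gc$ patterns in $M_C$. So some $w\in\cantor$ belongs to
$F_p$ for no $C$-pattern $p\in M_C$. By \eqref{defX}, the number
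$\val(\xi_w)\in[0,1]$ is not in $f[X]$.
\proofendof{\ref{omit}}

Lemmata~\ref{dimension} and~\ref{omit} give Theorem~\ref{cantor} when
$\kappa<\gc$, and Lemma~\ref{large} gives it when $\kappa=\gc$.
\proofendof{Main\ Theorem}

\begin{thebibliography}{99}

\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah,
{\em Set Theory: On the Structure of the Real Line},
A K Peters, Wellesley, 1995.

\bibitem{Corazza}
P.~Corazza,
The generalized Borel conjecture and strongly proper orders,
{\em Trans. Amer. Math. Soc.} 316 (1989), 115--140.

\bibitem{DK}
U.~B.~Darji and T.~Keleti,
Covering $\mathbb R$ with translates of a compact set,
{\em Proc. Amer. Math. Soc.} 131 (2003), 2593--2596.

\bibitem{FMSV}
S.~Fuchino, H.~Mildenberger, S.~Shelah and P.~Vojt\'a\v{s},
On absolutely divergent series,
{\em Fund. Math.} 160 (1999), 255--268.

\bibitem{GS}
M.~Goldstern and S.~Shelah,
Many simple cardinal invariants,
{\em Arch. Math. Logic} 32 (1993), 203--221.

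\bibitem{KMZ}
T.~Keleti, A.~M\'ath\'e and O.~Zindulka,
Hausdorff dimension of metric spaces and Lipschitz maps onto cubes,
{\em Int. Math. Res. Not.} 2014, no.~2, 289--302; arXiv:1203.0686.

\bibitem{Mattila}
P.~Mattila,
{\em Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{Miller}
A.~W.~Miller,
Mapping a set of reals onto the reals,
{\em J. Symbolic Logic} 48 (1983), 575--584.

\bibitem{Monin}
B.~Monin,
An answer to the Gamma question,
in: {\em Proceedings of the 33rd Annual ACM/IEEE Symposium on Logic in Computer
Science}, 2018, 730--738.

\bibitem{MN}
B.~Monin and A.~Nies,
Muchnik degrees and cardinal characteristics,
{\em J. Symbolic Logic} 86 (2021), 471--498.

\bibitem{Urbanski}
M.~Urba\'nski,
Transfinite Hausdorff dimension,
{\em Topology Appl.} 156 (2009), 2762--2771.

\bibitem{Vadhan}
S.~P.~Vadhan,
Pseudorandomness,
{\em Found. Trends Theor. Comput. Sci.} 7 (2012), 1--336.

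\end{thebibliography}

\end{document}
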